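# Howe duality for the dual pair $G_2\times PU_3(D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the quaternion division algebra over a $p$-adic field. We prove Howe duality, for every $p$, for the dual pair $G_2\times PU_3(D)$ in the non-split group of type $E_7$. This was the last open case among the pairs $G_2\times \mathrm{Aut}(J)$ in $p$-adic groups of type $E_6$ and $E_7$.

## Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ and $D$ the quaternion division algebra over $F$. Let $\mathcal G$ be the adjoint group of type $E_7$ and relative rank $4$, and $\Pi$ its minimal representation. In $\mathcal G$ we have the dual pair
$$G\times G'=G_2(F)\times PU_3(D),$$
where $PU_3(D)$ is the non-split inner form of $PGSp_6$. For irreducible representations $\pi$ of $G$ and $\tau$ of $G'$ put
$$\Theta(\pi)=(\Pi\otimes\pi^\vee)_G,\qquad \Theta(\tau)=(\Pi\otimes\tau^\vee)_{G'}.$$
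The Howe duality conjecture asserts that these have finite length and, when non-zero, a unique irreducible quotient.

There are five kinds of dual pairs $G_2\times\mathrm{Aut}(J)$ with $J$ a Freudenthal–Jordan algebra of dimension $9$ or $15$. Gan and Savin [GS3] proved the conjecture when the second member is $PGL_3\rtimes\mathbb Z/2$, an anisotropic inner form of $PGL_3$, or the split $PGSp_6$. Bakić and Savin [BS] proved it for $PU_3\rtimes\mathbb Z/2$. The fifth pair is ours. It was studied in [GS1], where the Jacquet modules of $\Pi$ were computed, but to our knowledge Howe duality has remained open.

In this paper we prove it (Theorem 7.2). The resulting bijection preserves tempered and square-integrable representations, and the $\Theta$-lift of a supercuspidal representation is irreducible or zero. We list the non-supercuspidal representations of $G'$ that occur, and characterize all those that occur by a period. We do not determine which supercuspidal representations of $G$ occur.

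The proofs in [GS3] and [BS] pass periods back and forth between the two groups and count dimensions, treating generic and non-generic representations separately. We use one of their pairs of periods, which goes back to [GrS], and their see-saw with a group of type $D_4$. However, we do not count dimensions. We show that the transfer of periods respects inner products, in the spirit of [GG]. We then show that a vector is annihilated by the transferred periods exactly when certain orbital integrals vanish. These integrals converge because $D$ is a division algebra. The argument works equally well when the spaces of periods are infinite-dimensional.

Here is the plan. Section 1 collects facts about $\Pi$. In Sections 2 and 3 we compute the Jacquet functor for $G'$ and lift one family of principal series. In Section 4 we show that the rest of $\Pi$ decomposes discretely. The Jacquet module computations overlap with [GS1] and follow the method of [MS]; we prove what we need. Sections 5 and 6 contain the two new ingredients, and Section 7 the main theorem.

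## 1. Minimal representation

Representations are smooth. We write $\mathrm{Ind}$ for normalized parabolic induction and $\mathrm{ind}$ for compact induction. Fix a non-trivial character $\psi$ of $F$.

Up to isometry there is one hermitian space $D^3$, and it has Witt index one. Let $J$ be the Jordan algebra of its self-adjoint operators, with trace $\mathrm{tr}$, cubic norm $N_J$ and adjoint $x^\#$. Then $x^\#=0$ if and only if $x$ has rank at most one over $D$. We have $G'=\mathrm{Aut}(J)=GU_3(D)/F^\times$, and the Lie algebra of $\mathcal G$ is
$$\mathfrak g=\mathfrak g_2\oplus\mathfrak g'\oplus V_7\otimes J_0,$$
where $J_0$ is the traceless part of $J$. The relative root system is $F_4$. Long root spaces have dimension $1$ and short ones dimension $4$. The conjugates of non-zero long root vectors will be called *minimal*.

Let $\alpha$ (short) and $\beta$ (long) be the simple roots of $G$, and $N_0$ the maximal unipotent subgroup. Let $P_1=GL_2N_1$ be the maximal parabolic subgroup with $\beta$ in its Levi factor, so $\delta_{P_1}=|\det|^5$.

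The coroot $\gamma$ of $3\alpha+2\beta$ defines Heisenberg parabolic subgroups $P=GL_2N$ of $G$ and $\mathcal P=\mathcal M\mathcal N$ of $\mathcal G$. The groups $N$ and $\mathcal N$ have the same center $Z$. The group $\mathcal M$ acts on $Z$ by a character $\nu$, which restricts to $\det$ on $GL_2$. Put $\mathcal M^1=\ker\nu$. We have $\nu(\gamma(t))=t^2$ and $\delta_P=|\det|^3$.

The symplectic space $\mathcal N/Z$ is
$$W=F\oplus J\oplus J\oplus F,$$
the sum of the weight spaces for $\beta,\ \alpha+\beta,\ 2\alpha+\beta,\ 3\alpha+\beta$. Using $\psi$ and the symplectic form, we regard $w=(a,b,c,d)\in W$ as a character of $\mathcal N$. Its restriction to $N$ is, up to signs, the binary cubic form $\mathrm{pr}(w)=(a,\mathrm{tr}\,b,\mathrm{tr}\,c,d)$. The weight space of $\alpha$ gives a group $u(J)\subset\mathcal M^1$, which acts by
$$u(x)w=(a,\ b+ax,\ c+b\times x+ax^\#,\ d+\mathrm{tr}(cx)+\mathrm{tr}(bx^\#)+aN_J(x)).$$
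Here $b\times x=(b+x)^\#-b^\#-x^\#$.

The minimal elements of $W$ form one $\mathcal M$-orbit $\Omega$. They satisfy $b^\#=ac$ and $c^\#=db$. Those with $a=1$ are the $(1,x,x^\#,N_J(x))$, and those with $d=1$ are the $(N_J(x),x^\#,x,1)$. See [KS, §2].

The next theorem is known. See [GS1], [GS2], and [KS] for the present normalization. Part (2) was proved for split groups in [MS].

**Theorem 1.1.** *$\Pi$ is irreducible and unitarizable, and has the following properties.*

1. *$\omega=\Pi_{Z,\psi}$ is the irreducible representation of $\mathcal N$ with central character $\psi$. The kernel $\Pi(Z)$ of $\Pi\to\Pi_Z$ is $\mathrm{ind}_{\mathcal M^1\mathcal N}^{\mathcal P}\omega$.*
2. *There is an exact sequence $0\to C_c^\infty(\Omega)\to\Pi_Z\to\Pi_{\mathcal N}\to0$. On $C_c^\infty(\Omega)$ the group $\mathcal N$ acts by multiplication by characters, and $\mathcal M$ acts geometrically, twisted by $|\nu|^3$. In particular $(\gamma(t)f)(w)=|t|^6f(tw)$.*
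3. *$\Pi_{\mathcal N}=\Pi_{\mathcal M}\otimes|\nu|^2\oplus|\nu|^3$, and $\gamma(t)$ acts on the two summands by $|t|^4$ and $|t|^6$.*
4. *The wave front set of $\Pi$ is the closure of the minimal orbit.*

As in [MS], the $(N,\chi)$-coinvariants of $C_c^\infty(\Omega)$ are obtained by restricting functions to $\mathrm{pr}^{-1}(\chi)$.

Let $\lambda$ be the projection of $\Pi$ onto $|\nu|^3$, and let $X_0$ span the Lie algebra of $Z$. For a minimal element $X=gX_0$ put $\lambda_X=\lambda\circ g^{-1}$. This is well defined, since the stabilizer $\mathcal M^1\mathcal N$ of $X_0$ fixes $\lambda$. The function $X\mapsto\lambda_X(f)$ is locally constant for each $f\in\Pi$, and
$$\lambda_{gX}(gf)=\lambda_X(f),\qquad\lambda_{tX}=|t|^{-3}\lambda_X.\tag{1.1}$$

**Lemma 1.2.** *Let $\mathfrak g=\bigoplus\mathfrak g(k)$ be the grading given by a cocharacter, and $\mathcal U_k=\exp\bigoplus_{j\ge k}\mathfrak g(j)$. If $\mathfrak g(1)$ contains no long root space, then $\mathcal U_1$ acts trivially on $\Pi_{\mathcal U_2}$.*

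*Proof.* Otherwise $\Pi$ has a degenerate Whittaker model attached to a non-zero $X\in\mathfrak g(-1)$. Such an $X$ lies in the wave front set ([MW], and [V] for $p=2$), so it is minimal. Complete $X$ to an $sl_2$-triple with neutral element in $\mathfrak g(0)$. Conjugate this element into the split Cartan subalgebra, preserving the grading. Then $X$ spans a one-dimensional eigenspace of it, so $X$ is a long root vector. This is a contradiction. ∎

**Lemma 1.3.** *Every element of $\Omega\cap\mathrm{pr}^{-1}(0)$ has the form $(0,rx,sx,0)$ with $r,s\in F$ and $x^2=0$. There is no non-zero $G$-invariant functional on $\Pi$.*

*Proof.* Let $(0,b,c,0)\in\Omega$ with $b,c\in J_0$. The set of these elements is $GL_2$-stable, so every linear combination of $b$ and $c$ has rank at most one. Two non-proportional rank one elements of $J$ have different images, so their sum has rank two. Hence $b$ and $c$ are multiples of one traceless element $x$ of rank one, and $x^2=0$.

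A $G$-invariant functional factors through $\Pi_N$. The set $\Omega\cap\mathrm{pr}^{-1}(0)$ is fibred by the $SL_2$-orbits $F^2\setminus0$. So the $SL_2$-coinvariants of the functions on it are given by integration along the fibres, and $\gamma(t)$ acts on them by $|t|^{6-2}$. On $\Pi_{\mathcal N}$ it acts by $|t|^4$ and $|t|^6$. None of these characters is trivial. ∎

## 2. Jacquet functor for $PU_3(D)$

Let $Q=LU\subset G'$ be the stabilizer of an isotropic line. Then $L=(D^\times\times D^\times)/F^\times$. Put $\kappa(a_1,a_2)=\mathrm{Nrd}(a_1)/\mathrm{Nrd}(a_2)$. The center of $U$ is the space $D_0$ of traceless quaternions, and $U/D_0=D$. The group $L$ acts on them by
$$z\mapsto\kappa\cdot a_1za_1^{-1},\qquad y\mapsto a_1ya_2^{-1}.$$
Thus $\delta_Q=|\kappa|^5$. The cocharacter defining $Q$ also grades $J$. Here $J(1)=D$ with the same action of $L$, and $J(2)=F$ with the action $\kappa$. We write $r$ for the normalized Jacquet functor of $Q$.

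Let $\Delta=\{(a,a)\}\cong PD^\times$. An irreducible representation of $L$ is called *diagonal* if it has a non-zero $\Delta$-fixed vector. This means that it is $\xi_\rho=\rho\boxtimes\rho^\vee$ for an irreducible representation $\rho$ of $D^\times$.

The same cocharacter defines a parabolic subgroup $\mathcal L\mathcal U$ of $\mathcal G$, with $\mathcal L$ of type $D_5\times A_1$. The center $\mathcal Z$ of $\mathcal U$ and the quotient are
$$\mathcal Z=D_0\oplus V_7,\qquad\mathcal U/\mathcal Z=D\otimes(F\oplus V_7).$$
The factor $S$ of type $D_5$ contains $G$. It acts on $\mathcal Z$ by its standard representation, and the non-zero null vectors of $\mathcal Z$ are minimal. All roots in $\mathcal U/\mathcal Z$ are short, so $\Pi_{\mathcal Z}=\Pi_{\mathcal U}$ by Lemma 1.2.

Write $\mathcal Z=Z'\oplus V_8\oplus Z''$, where $Z'$ and $Z''$ are the highest and lowest weight lines of $V_7$. Let $\mathcal N'$ be the conjugate of $\mathcal N$ with center $Z'$. Then
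$$\mathcal N'/Z'=V_8\oplus Y\oplus V_8'.$$
Here $Y\subset\mathcal U/\mathcal Z$ is symplectic of dimension $16$. The group $V_8'\subset S$ is the unipotent radical of the stabilizer of $Z'$, and it is dual to the isotropic space $V_8$.

**Lemma 2.1.** *Let $x$ be a non-trivial character of $\mathcal Z$. Then $\Pi_{\mathcal Z,x}=0$ unless $x$ is null. If $x$ is null, $\Pi_{\mathcal Z,x}$ is the irreducible representation of a Heisenberg quotient of $\mathcal U$ of dimension $17$.*

*Proof.* Conjugating by $S$, we may assume that $x$ is non-trivial on $Z'$ and trivial on $V_8$. Then $x$ is null exactly when it is trivial on $Z''$. By Theorem 1.1(1), $\Pi_{Z'V_8,x}$ is the irreducible representation of the Heisenberg group of $Y$. The group $Z''$ commutes with this Heisenberg group, so it acts by a character. That character is trivial, since a torus fixing $Z'$ dilates $Z''$. The radical of the commutator form on $\mathcal U/\mathcal Z$ likewise acts by a character. This one is fixed by $\mathrm{Spin}(V_8)$, so it is trivial as well. ∎

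**Lemma 2.2.** *As an $L$-module, $R=\delta_Q^{-1/2}\Pi_{\mathcal U}$ is a direct sum of representations $|\kappa|^{1/2}(\rho_0\boxtimes1)$, with $\rho_0$ an irreducible representation of $PD^\times$. Every $\rho_0$ occurs.*

*Proof.* For a non-trivial character $x$ of $V_8'$, the space $(\Pi_{\mathcal U})_{V_8',x}$ is a quotient of $\Pi_{\mathcal N',x}$. By Theorem 1.1(2) it has dimension at most one, and it vanishes unless $x$ is null. The null characters form one orbit. Hence the finite length $\mathcal L$-module $\Pi_{\mathcal U}$ has at most one composition factor on which $S$ acts non-trivially.

By Lemma 1.3, $S$ acts trivially on no non-zero quotient of $\Pi_{\mathcal U}$. The same holds for submodules. Indeed, by Casselman's duality and $\Pi^\vee\cong\bar\Pi$, such a submodule would give a $G$-invariant functional on $\bar\Pi$. So $\Pi_{\mathcal U}$ is irreducible, provided that it is non-zero.

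The map $f\mapsto(X\mapsto\lambda_X(f))$, with $X$ ranging over the non-zero null vectors of $\mathcal Z$, is non-zero and factors through $\Pi_{\mathcal U}$. It is therefore an embedding of $\Pi_{\mathcal U}$. The group $L$ acts on $\mathcal Z$ by $\kappa\cdot(\mathrm{Ad}\,a_1\oplus1)$. By (1.1), it acts on the image by $|\kappa|^3$ times a representation of $PD^\times$ in the variable $a_1$.

The characters of $V_8'$ form the space $D_0\oplus V_5$, where $V_5$ is split and fixed by $\Delta$. So every maximal torus $T$ of $\Delta$ is the stabilizer of a null character $x$. It acts trivially on the line $\Pi_{\mathcal N',x}$. Hence every $\rho_0$ with a $T$-fixed vector occurs. Finally, every $\rho_0$ has a $T$-fixed vector for some $T$, since it occurs in $C_c^\infty(D_0)$ by [W]. ∎

For an $L$-module $\xi$ of finite length put
$$\mathcal D(\xi)=(\Pi\otimes(\mathrm{Ind}_Q\xi)^\vee)_{G'}=(r(\Pi)\otimes\xi^\vee)_L .$$
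If $\tau\subset\mathrm{Ind}_Q\xi$, then $\Theta(\tau)$ is a quotient of $\mathcal D(\xi)$. Let $JL$ denote the Jacquet–Langlands correspondence.

**Theorem 2.3.** *There is an exact sequence of $G\times L$-modules*
$$0\to\mathrm{Ind}_{P_1}^G\mathcal W\to r(\Pi)\to R\to0,$$
*where $\mathcal W$ is the Weil representation of $GL_2\times GSO(D)=GL_2\times L$. It is normalized so that only diagonal representations of $L$ occur in it, and $(\mathcal W\otimes\xi_\rho^\vee)_L=JL(\rho)^\vee$.*

*Proof.* By Lemma 2.1, the kernel of $\Pi_U\to\Pi_{\mathcal U}$ is a sheaf on the non-zero null characters of $\mathcal Z$ that are trivial on $D_0$. These form one $G$-orbit. The stabilizer of the highest weight character $x$ is
$$\{(g,l)\in P_1\times L:\det g=\kappa(l)\}.$$

Grade $F\oplus V_7$ by the cocharacter of $P_1$. The degrees $2,1,0,-1,-2$ have dimensions $1,2,2,2,1$. The commutator form defined by $x$ on $D\otimes(F\oplus V_7)$ pairs degree $i$ with degree $-2-i$. Since it has rank $16$, it is non-degenerate on the part $D\otimes F^2$ of degree $-1$. The image $D\otimes F$ of $U$ is isotropic. It is dual to the part of degree $-2$, because the action $\mathfrak g'(1)\times J(1)\to J(2)$ is a perfect pairing.

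So the $U$-coinvariants of the stalk at $x$ form the Heisenberg representation attached to $D\otimes F^2$. The stabilizer acts on it by the Weil representation, up to a character. This gives the exact sequence, with $\mathcal W$ known up to a twist. By Shimizu [Sh] there are characters $\eta$ of $L$ and $\mu$ of $F^\times$ such that only the $\xi_\rho\eta$ occur in $\mathcal W$, with partner $JL(\rho)^\vee\otimes\mu$.

It remains to show that we may take $\eta=\mu=1$. The trivial representation of $G'$ embeds into $\mathrm{Ind}_Q|\kappa|^{-5/2}$, and $|\kappa|^{-5/2}$ does not occur in $R$. The functional $\lambda$ gives a non-zero map $\Theta(1)\to\mathrm{Ind}_P|\det|^{3/2}$. So $|\kappa|^{-5/2}$ occurs in $\mathcal W$, and we may take $\eta=1$.

Moreover $\mathrm{Ind}_{P_1}(\mathrm{St}\otimes\mu|\det|^{5/2})$ must have the cuspidal support of the trivial representation of $G$. Thus $\mu=1$ or $\mu=|\cdot|^{-5}$. For generic $s$ we have $\mathcal D(|\kappa|^s)\cong\mathcal D(|\kappa|^{-s})$, which forces $\mu^2=1$. ∎

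## 3. $\Theta$-lifts of principal series

Call a Bernstein component of $G'$ *diagonal* if it contains some $\mathrm{Ind}_Q\xi_\rho$. Write
$$\Pi=\Pi^d\oplus\Pi^o,$$
where $\Pi^d$ is the sum of the diagonal components. In this section we study $\Pi^d$.

Let $\rho$ be unitary, $\sigma=JL(\rho)$ and $s\in\mathbb R$. Put
$$I'(\rho,s)=\mathrm{Ind}_Q(\xi_\rho|\kappa|^s),\qquad I(\sigma,s)=\mathrm{Ind}_{P_1}(\sigma|\det|^s).$$
The only diagonal representation in $R$ is $|\kappa|^{1/2}$, and $L$ is compact modulo its center. So Theorem 2.3 gives
$$\mathcal D(\xi_\rho|\kappa|^s)=I(\sigma^\vee,-s)\quad\text{unless }(\rho,s)=(1,\tfrac12).\tag{3.1}$$

We need the following facts for $s\ge0$.

For $G$ they are due to Muić ([Mu]; [GS3, Proposition 3.2]). The representation $I(\sigma,s)$ is irreducible unless $\sigma$ is self-dual. For self-dual $\sigma$ it reduces at exactly one point $s(\sigma)$, except that $I(\mathrm{St},s)$ reduces at $s(\mathrm{St})=5/2$ and also at $1/2$. If $s(\sigma)>0$, then $I(\sigma,s(\sigma))$ has length two, with a square-integrable submodule $\delta(\sigma)$. If $s(\sigma)=0$, then $\sigma$ is supercuspidal and $I(\sigma,0)$ is the sum of two inequivalent irreducible representations.

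For $G'$ they are the general facts on induction from a cuspidal representation of a maximal Levi subgroup [Si]. The Weyl group takes $\xi_\rho$ to $\xi_{\rho^\vee}$. The representation $I'(\rho,s)$ has length at most two and is irreducible unless $\rho$ is self-dual. It reduces for at most one $s\ge0$. If it reduces at $s>0$, then its submodule $\delta'(\rho)$ is square-integrable.

**Theorem 3.1.** *Let $\tau$ be an irreducible constituent of $I'(\rho,s)$, $s\ge0$. Then $\Theta(\tau)$ has finite length and a unique irreducible quotient $\theta(\tau)$.*

1. *For $s>0$, $\theta$ takes the Langlands quotient of $I'(\rho,s)$ to that of $I(\sigma,s)$.*
2. *$I'(\rho,s)$ is reducible if and only if $\sigma$ is self-dual and $s=s(\sigma)$. If $s(\sigma)>0$, then $\theta(\delta'(\rho))=\delta(\sigma)$.*
3. *$\theta$ is a bijection from the constituents of $I'(\rho,0)$ to those of $I(\sigma,0)$.*

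*Proof.* Suppose that $s>0$ and $I'(\rho,s)$ is irreducible. Then it is isomorphic to $I'(\rho^\vee,-s)$. By (3.1) its lift is the standard module $I(\sigma,s)$, and (1) holds.

Let $s=s(\sigma)>0$. Then $\mathcal D(\xi_\rho|\kappa|^s)=I(\sigma,-s)$ has the unique irreducible quotient $\delta(\sigma)$. By the previous paragraph, $I'(\rho,s)$ must be reducible. Let $\tau$ be its Langlands quotient, which embeds into $I'(\rho,-s)$. Then $\Theta(\delta'(\rho))$ is a quotient of $I(\sigma,-s)$, and $\Theta(\tau)$ is a quotient of $I(\sigma,s)$. By (3.1), each of the two constituents of $I(\sigma,s)$ is a quotient of $\Theta(\delta'(\rho))$ or of $\Theta(\tau)$. So both lifts are non-zero, and they have the stated quotients.

Now let $s=0$. By (3.1), the lifts of the constituents of $I'(\rho,0)$ add up to $I(\sigma,0)$. Unless $s(\sigma)=0$, both induced representations are irreducible, by what we have proved.

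Assume that $s(\sigma)=0$, and write $I(\sigma,0)=\pi_1\oplus\pi_2$. Each $\pi_i$ has Jacquet module $\sigma$. By Theorem 2.3, the part of $r(\Theta(\pi_1))$ in the component of $\xi_\rho$ is $(\mathcal W\otimes\sigma^\vee)_{GL_2}$, which is irreducible. But $r(I'(\rho,0))$ has length two, and a constituent of $I'(\rho,0)$ is a quotient of $\Theta(\pi_1)$. Hence $I'(\rho,0)=\tau_1\oplus\tau_2$ is reducible.

We must exclude $\Theta(\tau_2)=0$. Consider $I_\epsilon=\mathrm{Ind}_Q(\xi_\rho|\kappa|^\epsilon)$, where $\epsilon^2=0$. The normalized intertwining operator is an involution of $I_\epsilon$. It anticommutes with $\epsilon$ and acts on $\tau_1$ and $\tau_2$ by opposite signs. So each of its two eigenspaces has composition factors $\tau_1$ and $\tau_2$.

If $\Theta(\tau_2)=0$, the lift of each eigenspace is a quotient of $\Theta(\tau_1)$. Then $\mathcal D(\xi_\rho|\kappa|^\epsilon)$ is a direct sum of copies of $\pi_1$ and $\pi_2$, and its Jacquet module is semisimple. This is impossible, because it equals $\mathrm{Ind}_{P_1}(\sigma|\det|^{-\epsilon})$. So (3) holds. The uniqueness of the point of reducibility completes the proof of (2). ∎

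**Corollary 3.2.** *Let $\pi$ be an irreducible representation of $G$. Then $(\Pi^d\otimes\pi^\vee)_G$ has finite length. If it is non-zero, it has a unique irreducible quotient, and $\pi_{N_1}\ne0$.*

*Proof.* Put $\Theta^d=(\Pi^d\otimes\pi^\vee)_G$. It has no cuspidal subquotient, so it has finite length if $r(\Theta^d)$ is finite-dimensional. The contribution of $\mathrm{Ind}\,\mathcal W$ to $r(\Theta^d)$ is finite-dimensional, since $\pi^\vee_{N_1}$ has finite length. The diagonal part of $R$ is a quotient of $\mathcal D(|\kappa|^{1/2})$. This is $I(\mathrm{St},1/2)$, as $I'(1,1/2)$ is irreducible. So its contribution is finite-dimensional too.

The map $\theta$ of Theorem 3.1 is injective. Indeed, the Langlands data recover $(\sigma,s)$, the cuspidal support of $\delta(\sigma)$ recovers $\sigma$, and a constituent of $I(\sigma,0)$ recovers $\{\sigma,\sigma^\vee\}$. Since $\dim\mathrm{Hom}(\Pi,\theta(\tau)\boxtimes\tau)=1$, the irreducible quotient of $\Theta^d$ is unique. Finally, each $\theta(\tau)$ is a quotient of some $I(\sigma,s)$, so $\theta(\tau)_{N_1}\ne0$. ∎

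## 4. Jacquet functors for $G_2$

We turn to $\Pi^o$. We shall use the following remark twice.

Let $Y$ be a representation of $G$ or $G'$ whose cuspidal support lies on a maximal Levi subgroup. Suppose that its normalized Jacquet module is a direct sum of irreducible representations $\xi_i$ with positive exponents. Then $Y$ is a direct sum of square-integrable irreducible representations. Indeed, $Y$ embeds into $\bigoplus\mathrm{Ind}\,\xi_i$. It has no negative exponent, so it lies in the sum of the irreducible submodules with Jacquet module $\xi_i$. These are square-integrable by Casselman's criterion.

By Theorem 2.3 and Lemma 2.2, this applies to the non-cuspidal part of $\Pi^o$. So $\Pi^o$ is a direct sum of square-integrable irreducible representations of $G'$.

**Proposition 4.1.** *The torus $\gamma(t)$ acts on $(\Pi^o)_N$ by $|t|^4$, and $(\Pi^o)_{N_1}=0$.*

*Proof.* Suppose that a $G'$-space fibres over $G'/Q$, that $U$ acts trivially on the fibre, and that each point of the fibre is fixed by a conjugate of $\Delta$ in $L$. Then the functions on this space lie in the diagonal components. The same holds for sections of a sheaf, if these stabilizers act trivially on the stalks.

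For example, a non-zero $x\in J$ with $x^2=0$ has an isotropic line as its image. If $Q$ is the stabilizer of this line, then $x\in J(2)$, so $x$ is fixed by $\Delta U$. By Lemma 1.3, $(\Pi^o)_N$ is therefore a summand of $\Pi_{\mathcal N}$. The line $|\nu|^3$ lies in a diagonal component, and the first assertion follows.

A non-zero representation of $GL_2$ has a non-zero Whittaker space or a non-zero Jacquet module. So it suffices to show that $(\Pi^o)_{N_0,\chi}=0$ in two cases: when $\chi$ is non-trivial on the root $\beta$ only, and when $\chi=1$.

In the first case, $\Omega\cap\mathrm{pr}^{-1}(0,0,0,1)$ consists of the points $(0,x^2,x,1)$ with $x^3=0$. The root group $u(F)$ acts by $x\mapsto x-rx^2$. The points with $x^2=0$ contribute only to diagonal components.

If $x^2\ne0$, the image of $x^2$ is an isotropic line. With $Q$ its stabilizer, we have $x\in J(1)\oplus J(2)$ and $Fx^2=J(2)$. So the $u(F)$-orbits of these points form a space over $G'/Q$ with fibre $J(1)\setminus0=D^\times$. The group $U$ acts trivially on this fibre, and the stabilizers in $L$ are conjugate to $\Delta$. Hence $\Pi_{N_0,\chi}$ lies in the diagonal components.

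In the second case we consider $(\Pi_{\mathcal N})_{u(F)}$. The action of $u(J)$ makes it a sheaf on $J_0$. Let $\mathcal N_1\subset\mathcal G$ be the unipotent radical defined by the cocharacter of $P_1$. The stalk at $x\ne0$ is a quotient of the coinvariants of $\Pi$ for the character of $\mathcal N_1$ given by $x$ on the weight space of $\alpha$.

The reflection in $\beta$ commutes with $G'$ and moves this character to the weight space of $\alpha+\beta$. So the stalk is a quotient of the space of functions on $\{d:(0,0,\pm x,d)\in\Omega\}$. It vanishes unless $x^2=0$, and the stabilizer of $x$ acts trivially on it. Again we get only diagonal components.

The stalk at $0$ is the Jacquet module of $\Pi$ for the Levi subgroup of type $SL_3(D)$ spanned by the short simple roots. Apply Lemma 1.2 to the cocharacter with value $2$ on the long simple roots and values $0,1$ on the short ones. It shows that a unipotent radical in $SL_3(D)$ acts trivially on this stalk. Hence so does $SL_3(D)$, and the irreducible $G'$-subquotients of the stalk are characters. None of these occurs in $\Pi^o$. ∎

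**Theorem 4.2.** *$\Pi^o$ is a direct sum of irreducible representations $\pi\boxtimes\tau$, with $\pi$ and $\tau$ square-integrable and $\pi_{N_1}=0$. The non-supercuspidal $\tau$ that occur are exactly the irreducible submodules of $\mathrm{Ind}_Q(|\kappa|^{1/2}(\rho_0\boxtimes1))$ with $\rho_0\ne1$.*

*Proof.* By Proposition 4.1, the normalized Jacquet module of $\Pi^o$ along $N$ is a cuspidal representation of $GL_2$ with central character $|t|$. It is therefore semisimple, with positive exponent. So the remark above applies to $G$ as well. The last assertion follows from Lemma 2.2. ∎

## 5. Fourier coefficients

Let $E$ be an étale cubic algebra. Present it by a monic polynomial, and let $\psi_E$ be the corresponding character of $N$. Its $GL_2$-orbit is open. The set $\Omega\cap\mathrm{pr}^{-1}(\psi_E)$ consists of the points $(1,x,x^\#,N_J(x))$ such that $x$ has the given characteristic polynomial.

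Such an $x$ makes $D^3$ a hermitian module of rank one over $D\otimes E$. These modules are all isometric, because the reduced norm maps onto $E^\times$. They exist because there is only one hermitian space $D^3$. So the set is a single $G'$-orbit. Fix a point $X$ in it, and with it an embedding $E\subset J$. The stabilizer of $X$ is
$$H=\{h\in(D\otimes E)^\times:\mathrm{Nrd}(h)\in F^\times\}/F^\times,$$
and $\Pi_{N,\psi_E}=C_c^\infty(H\backslash G')$ (compare [GrS]). Let $\ell:\Pi\to\mathbb C$ be the evaluation at $X$. The image of $f\in\Pi$ in $C_c^\infty(H\backslash G')$ is then $\hat f(g)=\ell(gf)$.

Let $\langle\ ,\ \rangle$ be the inner product on $\Pi$. By Theorem 1.1(3) and Casselman's asymptotics, $\langle\gamma(t)f,f'\rangle=O(|t|^4)$ as $t\to0$. By the Cartan decomposition of the long root $SL_2$, we get $\langle zf,f'\rangle=O(|z|^{-4})$ on $Z$. So
$$A(f,f')=\int_Z\langle zf,f'\rangle\,dz$$
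converges absolutely, and it is a positive semi-definite form on $\Pi_Z$.

**Proposition 5.1.** *Let $K\subset N/Z$ be a compact open subgroup, large enough for $f$ and $f'$. With a suitable invariant measure on $H\backslash G'$,*
$$B(f,f'):=\int_KA(nf,f')\,\overline{\psi_E(n)}\,dn=\int_{H\backslash G'}\hat f(g)\,\overline{\hat f'(g)}\,dg .$$

*Proof.* The form $A$ is $\mathcal N$-invariant and $\mathcal M$-semi-invariant. So on $C_c^\infty(\Omega)$ it is given by $\int f\bar f'\,d\mu$, where $\mu$ is a semi-invariant measure on the orbit $\Omega$. We claim that $\mu\ne0$.

Let $Z_1\cong F^2$ be the center of $N_1$. It contains $Z$. Each of its elements is conjugate to an element of $Z$ by a maximal compact subgroup of the Levi factor of $P_1$. So the matrix coefficients of $\Pi$ are integrable on $Z_1$.

Let $\chi\neq 1$ be a character of $Z_1/Z$. The Fourier transform of a matrix coefficient at $\chi$ is an integral of $A$. It depends only on the images of $f$ and $f'$ in $\Pi_{Z_1,\chi}$, and $C_c^\infty(\Omega)$ maps onto this space. If $\mu=0$, these Fourier transforms all vanish at $\chi$. They then vanish at every non-trivial character of $Z_1$, since such characters are conjugate. So all matrix coefficients vanish on $Z_1$, which is absurd.

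Let $e_K$ be the idempotent defined by $(K,\psi_E)$. For large $K$ it kills $\Pi_{\mathcal N}$, so it maps $\Pi_Z$ into $C_c^\infty(\Omega)$. There it is multiplication by the characteristic function of $\mathrm{pr}^{-1}(\psi_E+K^\perp)$. We have
$$B(f,f')=\mathrm{vol}(K)\,A(e_Kf,e_Kf').$$
The map $\mathrm{pr}$ is a submersion over the open orbit of $\psi_E$. So for large $K$ the right side is the integral of $f\bar f'$ over the fibre, against a positive $G'$-invariant measure. ∎

Note that $B$ is defined using only the restriction of $\Pi$ to $G$.

## 6. Orbital integrals

Write $J=E\oplus C$, where $C$ is the orthogonal complement of $E$. There is a quadratic map $q:C\to E$ such that
$$N_J(e+c)=N_E(e)-\mathrm{Tr}_E(e\,q(c))+N_J(c).$$
The map $m=(q,N_J):C\to E\times F$ is $H$-invariant.

**Lemma 6.1.**

1. *On a dense Zariski open subset of $C$, the map $m$ is a submersion and its fibres are $H$-orbits.*
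2. *For $\Phi,\Phi'\in C_c^\infty(C)$, the integral $\int_H\int_C|\Phi(hc)\Phi'(c)|\,dc\,dh$ is finite.*

*Proof.* Over $\bar F$ we have $C=M_2^3$ and $H=SL_2^3/\mu_2$. The action and the invariants are
$$(g_2x_1g_3^{-1},\ g_3x_2g_1^{-1},\ g_1x_3g_2^{-1}),\qquad m=(\det x_1,\det x_2,\det x_3,\mathrm{tr}\,x_1x_2x_3).$$
Consider the open set where $x_1x_2x_3$ is invertible with distinct eigenvalues. There we can move $x_2$ and $x_3$ to scalars. It follows that the fibres are geometric orbits. The stabilizer of a point is $T=\tilde T/\mu_2$, where $\tilde T$ is a one-dimensional torus in the simply connected cover of $H$.

The isogeny $\tilde T\to T$ is the squaring map, and $H^1(F,\tilde T)$ is killed by $2$. So $H^1(F,T)\to H^2(F,\mu_2)$ is injective. This map factors through $H^1(F,H)$, so the rational points of a fibre form one orbit. This proves (1).

The group $H$ is compact unless $E$ is the product of $F$ and a quadratic field. In that case $H$ has rank one. Its split torus is $(1,a_t,a_t)$, with $a_t=\mathrm{diag}(t,t^{-1})$. For $|t|\ge1$ the Cartan double coset has volume $O(|t|^4)$. The expanding weights on $C$ are $t^2$ once and $t$ four times, so the inner integral is $O(|t|^{-6})$. This proves (2). ∎

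Realize $\omega$ on $C_c^\infty(F\oplus J)$, with coordinates $(y,x)$ and $x=e+c$. The root group of $3\alpha+\beta$ acts by multiplication by the characters $\psi(ry)$. The group $G'$ acts geometrically, up to a character which we shall see is trivial.

Let $X_-$ span the root space opposite to $Z$, and put $\lambda_-=\lambda_{X_-}$. This functional is not $Z$-invariant. Otherwise it would be fixed by the long root $SL_2$, whereas $\gamma(t)$ acts on it by $|t|^{-6}$. By Theorem 1.1(1) and Frobenius reciprocity, there is a non-zero $\mathcal M^1$-invariant functional $\Lambda$ on $\omega$ such that
$$\lambda_-(f)=\int_{F^\times}\Lambda([g_tf])\,\chi(t)\,d^\times t,\qquad f\in\Pi(Z).\tag{6.1}$$
Here $[f]$ is the image of $f$ in $\omega$, $\chi$ is a character, and $g_t$ is a cocharacter of $GL_2\subset P$ with $\det g_t=t$.

We need the following observation.

$(*)$ *Let $Y\subset\omega$ be stable under $N$ and under $SL_2\subset P$. If $\Lambda$ kills the elements of $Y$ supported on $y\ne0$, then it kills $Y$.*

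Indeed, $(1-\psi(ry))\Phi$ is supported on $y\ne0$. So $\Lambda|_Y$ is invariant under the root group of $3\alpha+\beta$. Being $SL_2$-invariant, it is also invariant under the root group of $\beta$. Hence it is invariant under their commutator $Z$, which acts by $\psi$.

In particular $\Lambda\ne0$ on the set $y\ne0$. There it has the familiar cubic phase (compare [KP]):
$$\Lambda=\Lambda_0(y)\,\psi(c_0N_J(x)/y)\,dx.\tag{6.2}$$
Here $c_0\in F^\times$, and $\Lambda_0$ is a distribution on $F^\times$. To see this, note that $u(J)$ acts simply transitively on each hyperplane $y=\text{const}\neq 0$. The phase is $u(J)$-invariant, because the graph of its differential is the $u(J)$-stable set
$$\{(y,x,x^\#/y,N_J(x)/y^2)\}\subset\Omega.$$
The normalizer of $u(J)$ in $\mathcal M^1$ dilates $y$ by arbitrary scalars, so $\Lambda_0$ has full support. Since $\Lambda$ is $G'$-invariant, (6.2) also shows that the action of $G'$ is geometric.

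By Lemma 6.1, $\int_H\langle h\Phi,\Phi'\rangle\,dh$ converges absolutely for $\Phi,\Phi'\in\omega$. It is the inner product, with a positive weight, of the densities of the measures $m_*(\Phi(y,e,c)\,dc)$ and $m_*(\Phi'(y,e,c)\,dc)$. So the following conditions on $\Phi$ are equivalent:

- $\int_H\langle h\Phi,\Phi\rangle\,dh=0$;
- $\int_H\langle h\Phi,\Phi'\rangle\,dh=0$ for all $\Phi'$;
- $m_*(\Phi(y,e,c)\,dc)=0$ for all $(y,e)$.

If they hold, we say that $\Phi$ is *negligible*.

Let $N_E\subset\mathcal N$ be the Heisenberg group with $N_E/Z=F\oplus E\oplus E\oplus F$. It contains $N$, commutes with $H$, and is normalized by $GL_2$. It acts on $\omega$ through the variables $(y,e)$.

**Lemma 6.2.** *$\Phi$ is negligible if and only if $\Lambda(n\Phi)=0$ for all $n\in N_E$.*

*Proof.* The negligible vectors form a subspace. It is stable under $N_E$ and $SL_2$, since these groups act unitarily and commute with $H$. The phase in (6.2) depends on $c$ only through $m(c)$. So $\Lambda$ kills the negligible vectors supported on $y\ne0$. By $(*)$ it kills them all.

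Conversely, suppose that $\Lambda$ kills $N_E\Phi$. Let $\Phi_0(c)=\Phi(y_0,e_0,c)$ be a slice. The group $N_E$ acts irreducibly on $C_c^\infty(F\oplus E)$, so $\Lambda$ kills $C_c^\infty(F\oplus E)\otimes\Phi_0$. By (6.2),
$$\int_C\Phi_0(c)\,\psi\big(c_0(N_J(c)-\mathrm{Tr}_E(e\,q(c)))/y\big)\,dc=0$$
for all $y\ne0$ and $e\in E$. So the Fourier transform of the finite measure $m_*(\Phi_0\,dc)$ vanishes on a dense set, and the measure is zero. ∎

Now let $\pi\boxtimes\Sigma\subset\Pi^o$, with $\pi$ irreducible and $\Sigma$ of finite length. By exactness, $\pi_{Z,\psi}\boxtimes\Sigma\subset\omega$. Since $\pi$ is not trivial, $\pi_{Z,\psi}\ne0$, so $\Sigma$ embeds into $\omega$. Hence the matrix coefficients of $\Sigma$ are integrable over $H$. Call $\phi\in\Sigma$ *negligible* if
$$\int_H\phi'(h\phi)\,dh=0\quad\text{for all }\phi'\in\Sigma^\vee.$$
This condition does not involve $\pi$. For any non-zero $[v]\in\pi_{Z,\psi}$, it holds if and only if $[v]\otimes\phi$ is negligible in $\omega$.

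**Theorem 6.3.** *The functional $\ell$ vanishes on $\pi\otimes\phi$ if and only if $\phi$ is negligible.*

*Proof.* The subalgebra $\mathfrak g_2\oplus V_7\otimes E_0$ has type $D_4$; here $E_0=E\cap J_0$. Let $\mathcal O_E$ be the set of rational points of its minimal nilpotent orbit. It is $G$-stable and contains $X$ and $N_EX_-$. We show that the following are equivalent.

(a) $\ell$ vanishes on $\pi\otimes\phi$.

(b) $\lambda_X$ vanishes on $\pi\otimes\phi$.

(c) $\lambda_Y$ vanishes on $\pi\otimes\phi$ for all $Y\in\mathcal O_E$.

(d) $\phi$ is negligible.

*(a) $\Leftrightarrow$ (b).* The functional $\lambda_X$ is invariant under $Z$ and under the hyperplane $X^\perp\subset\mathcal N/Z$. By (1.1), $\lambda_X\circ\gamma(t)=|t|^3\lambda_X$. So on $C_c^\infty(\Omega)$ it is supported on the line $F^\times X$, and
$$\lambda_X(f)=c_1\int_{F^\times}f(tX)\,|t|^3\,d^\times t .$$
We have $c_1\ne0$, because $|t|^3$ is not an eigenvalue of $\gamma(t)$ on $\Pi_{\mathcal N}$. For large $K$, the number $\lambda_X(e_Kf)$ is therefore a non-zero multiple of $\ell(f)$. So (b) implies (a).

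Assume (a), and let $v\in\pi$ have zero image in $\pi_N$. The image $f$ of $v\otimes\phi$ in $\Pi_Z$ lies in $C_c^\infty(\Omega)$. Applying (a) to $\gamma(t)v$, we get $f(tX)=0$ for all $t$. So $v\mapsto\lambda_X(v\otimes\phi)$ factors through $\pi_N$. There $\gamma(t)$ acts by $|t|^4$, by Proposition 4.1, and not by $|t|^3$. This gives (b).

*(b) $\Leftrightarrow$ (c).* It suffices to show that $G\cdot F^\times X$ is dense in $\mathcal O_E$. The lines in $\mathcal O_E$ form a flag variety of dimension $9$.

The projection of $X$ to $\mathfrak g_2$ is a binary cubic form with distinct roots. It is a subregular nilpotent element with Jacobson–Morozov parabolic subgroup $P$. So the stabilizer in $G$ of the line $FX$ lies in $P$. Over $\bar F$, the vector $X$ is a tensor product of three pairwise independent vectors of the plane. Hence the image of the stabilizer in $GL_2$ is the center.

The stabilizer is thus the product of $\gamma(F^\times)$ and $N\cap X^\perp$. It is connected, split solvable and of dimension $5$. So the $G$-orbit of $FX$ is the set of all rational points of a Zariski open set, and it is dense.

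*(c) $\Rightarrow$ (d).* Choose $v\in\pi(Z)$ with $[v]\ne0$. By (c), $\lambda_-$ kills $n(v\otimes\phi)$ for all $n\in N_E$. Averaging over a large compact subgroup of $Z$ against $\psi$ localizes the integral (6.1) at $t=1$. So $\Lambda(n([v]\otimes\phi))=0$ for all $n\in N_E$, and Lemma 6.2 gives (d).

*(d) $\Rightarrow$ (c).* By Lemma 6.2 and (6.1), $\lambda_Y$ kills $\pi(Z)\otimes\phi$ for $Y\in N_EX_-$. The multiples of these $Y$ form the big cell, which is dense in $\mathcal O_E$. So the same holds for all $Y\in\mathcal O_E$. This set is $G$-stable, and the $G$-translates of $\pi(Z)$ span $\pi$. This gives (c). ∎

## 7. Howe duality

**Theorem 7.1.** *Let $\pi\boxtimes\tau$ and $\pi'\boxtimes\tau'$ be orthogonal irreducible submodules of $\Pi^o$. Then $\pi\not\cong\pi'$ and $\tau\not\cong\tau'$.*

*Proof.* Every non-trivial irreducible representation of $G$ has a non-zero $(N,\psi_E)$-coinvariant space for some $E$ [GS3, Proposition 3.4]. Choose $v\in\pi$ with non-zero image in $\pi_{N,\psi_E}$, and fix an inner product on $\pi$.

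The form $B$ vanishes between orthogonal $G$-submodules. On $\pi\boxtimes\tau$ it is given by
$$B(v_1\otimes\phi_1,v_2\otimes\phi_2)=(v_1,v_2)_\pi\langle\phi_1,\phi_2\rangle .$$
Here $(\ ,\ )_\pi$ is defined by the same integrals as $B$, applied to the matrix coefficients of $\pi$. It depends only on $\pi$.

Let $\phi_0\in\tau$ be a unit vector and $f=v\otimes\phi_0$. By exactness $\hat f\ne0$, so $(v,v)_\pi>0$ by Proposition 5.1. Since $\hat f$ has compact support modulo $H$, there is $\Psi\in C_c^\infty(G')$ with
$$\int_H\Psi(hg)\,dh=\overline{\hat f(g)}.$$
Put $\phi=\tau(\Psi)\phi_0$. For any submodule $\pi_1\boxtimes\tau$ of $\Pi$ and any $v_1\in\pi_1$, Proposition 5.1 gives
$$\ell(v_1\otimes\phi)=B(v_1\otimes\phi_0,\ v\otimes\phi_0).\tag{7.1}$$
In particular $\ell(v_1\otimes\phi)=(v_1,v)_\pi$ for $v_1\in\pi$. By Theorem 6.3, $\phi$ is not negligible.

Suppose that $\tau'=\tau$. By (7.1) and orthogonality, $\ell$ vanishes on $\pi'\otimes\phi$. Then Theorem 6.3, applied to $\pi'\boxtimes\tau$, says that $\phi$ is negligible. This is a contradiction.

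Suppose that $\pi'=\pi$. The same construction in $\pi\boxtimes\tau'$ gives $\phi'\in\tau'$ with $\ell(v_1\otimes\phi')=(v_1,v)_\pi$ for all $v_1\in\pi$. So $\ell$ vanishes on $\pi\otimes(\phi-\phi')$. By Theorem 6.3 with $\Sigma=\tau\oplus\tau'$, the vector $\phi-\phi'$ is negligible. Hence so is its component $\phi$, again a contradiction. ∎

**Theorem 7.2.** *Let $\pi$ and $\tau$ be irreducible representations of $G_2(F)$ and $PU_3(D)$.*

1. *$\Theta(\pi)$ and $\Theta(\tau)$ have finite length. Each of them, if non-zero, has a unique irreducible quotient.*
2. *If $\pi$ is supercuspidal, then $\Theta(\pi)$ is irreducible or zero. The same holds for $\tau$.*
3. *If $\pi\boxtimes\tau$ is a quotient of $\Pi$, then $\pi$ is tempered (respectively square-integrable) if and only if $\tau$ is.*

*Proof.* If $\tau$ lies in a diagonal component, (1) holds for $\tau$ by Theorem 3.1. Otherwise $\Theta(\tau)$ is irreducible or zero, by Theorems 4.2 and 7.1.

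The lift $\Theta(\pi)$ is the sum of the contributions of $\Pi^d$ and $\Pi^o$. If $\pi_{N_1}\ne0$, the second is zero by Theorem 4.2, and Corollary 3.2 applies to the first. If $\pi_{N_1}=0$, the first is zero by Corollary 3.2. The second is then irreducible or zero, by Theorems 4.2 and 7.1. This proves (1) and (2).

Part (3) is read off from Theorems 3.1 and 4.2. ∎

**Corollary 7.3.** *$\Theta(\tau)\ne0$ if and only if, for some étale cubic algebra $E$, the representation $\tau^\vee$ has a non-zero functional invariant under the group $H$ attached to $E$.*

*Proof.* Since $\Pi_{N,\psi_E}=C_c^\infty(H\backslash G')$, we have $\Theta(\tau)_{N,\psi_E}=(\tau^\vee)_H$. This gives one direction. Conversely, if $\Theta(\tau)\ne0$, it has an irreducible quotient $\pi$, which is non-trivial by Lemma 1.3. So $\pi_{N,\psi_E}\ne0$ for some $E$. ∎
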